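\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pa}{\partial}

\begin{document}

\title{A Short Proof of the Cubature Error Estimate\\ for Stochastic Volterra Integral Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Feng and Zhang that cubature of odd degree $N$ for stochastic Volterra integral equations converges with order $(N-1)/2$. We first reduce to polynomial kernels, for which the equation is a finite dimensional diffusion. We then expand the solution of its Kolmogorov equation along the cubature paths by the ordinary chain rule, and check that the remainder involves only $(N-1)/2$ derivatives of the kernel. The argument needs no functional It\^o formula, no Volterra signature and no estimate of iterated stochastic integrals. It also uses two fewer derivatives of the coefficients.
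\end{abstract}

\noindent{\bf MSC2020.} 60H20, 65C30, 91G60

\medskip
\noindent{\bf Keywords.} Stochastic Volterra integral equations, cubature on Wiener space, weak error, polynomial kernels, Kolmogorov equation

\section{Introduction}

Consider a market with long memory, in the spirit of Comte-Renault \cite{CR}, whose state $X$ takes values in $\R^{d_1}$ and solves the stochastic Volterra integral equation (SVIE)
\begin{equation}\label{svie}
X_t=x+\sum_{j=0}^d\int_0^t K(t,r)V_j(X_r)\circ dB^j_r,\qquad 0\le t\le T.
\end{equation}
Here $B^0_t=t$, $(B^1,\dots,B^d)$ is a Brownian motion, and $K$ is a matrix. Typically $K$ is diagonal, with entry $1$ for a price and $(t-r)^{H-\frac12}$, $H>\frac12$, for a volatility. One wants to compute an option price $\E[G(X_T)]$.

The cubature method of Lyons-Victoir \cite{LV} replaces the Wiener measure by a measure $Q$ carried by finitely many Lipschitz paths. Feng-Zhang \cite{FZ} extended it from diffusions to \eqref{svie}. For a one period formula of degree $N$ fitted to the kernel, they obtained in \cite[Theorem 3.3]{FZ} the short time estimate
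\begin{equation}\label{err1}
\big|\E^Q[G(X_T)]-\E[G(X_T)]\big|\le C_N T^{\frac{N+1}2}.
\end{equation}
Their main result, \cite[Theorem 4.7]{FZ}, treats arbitrary $T$. If $N$ is odd, $K$ has $\frac{N-1}2$ derivatives, and $Q$ is composed of independent formulas on $M$ equal periods, then
\begin{equation}\label{err2}
\big|\E^Q[G(X_T)]-\E[G(X_T)]\big|\le C_Ne^{C_NT}\,\frac{T^{\frac{N+1}2}}{M^{\frac{N-1}2}}.
\end{equation}
Their proof starts from the functional It\^o formula of Viens-Zhang \cite{VZ}. It derives an explicit stochastic Taylor expansion of a value function on path space, indexed by triples of multi-indices, and estimates the Stratonovich remainder in $L^2$. It then expands each coefficient a second time, in all its time variables, and modifies the notion of cubature to match the resulting weighted integrals.

Our goal is to prove \eqref{err2} without these steps. The proof rests on three observations. First, for fixed $Q$ the error is continuous in $K$. So we may take $K$ to be a polynomial, provided that our constants do not depend on its degree, and then \eqref{svie} is a finite dimensional diffusion. Second, the value function $u$ of this diffusion solves the Kolmogorov equation. When $u$ is expanded by the chain rule along the paths of an ordinary Lyons-Victoir formula, the main terms therefore cancel in the mean, and nothing has to be expanded along Brownian paths. Third, the symmetry of $Q$ lets us stop this expansion one order early, just before it would require a derivative of $K$ that we do not control. The reduction to polynomial kernels also gives a brief proof of \eqref{err1}.

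Most of the individual devices are known. The two time process $\Theta$ below is that of \cite{VZ,FZ}. Approximating a kernel so as to obtain a finite dimensional Markov process is a standard numerical technique; see Abi Jaber-El Euch \cite{AE} for sums of exponentials and Di Nunno-Yurchenko-Tytarenko \cite{DY} for Bernstein polynomials. We use it only as a density argument and need no rate. The expansion along cubature paths is from \cite{LV}, and telescoping the solution of the Kolmogorov equation along a scheme is classical, see Talay-Tubaro \cite{TT}. For cubature in infinite dimension we refer to Bayer-Teichmann \cite{BT} and D\"orsek-Teichmann-Velu\v{s}\v{c}ek \cite{DTV}. The latter already use symmetry to get stability for vector fields that are rough in time, which is also the idea behind Lemma \ref{lem-moment}.

Among more recent works on SVIEs, Bras-Fukasawa \cite{BF} prove weak order one for Euler schemes. Dai-Yin-Jin \cite{DYJ} work on a path space and deduce global weak rates from an assumed one step estimate and a moment bound of the type in Lemma \ref{lem-moment}; their applications are of order one. Cuchiero-Hager-Pachschw\"oll-Pelizzari \cite{CHPP} expand $G(X_T)$ using only the finite dimensional It\^o formula, also for singular kernels, and their work is the closest to our \S\ref{sect-one}. Apart from \cite{FZ}, we know of no proof of \eqref{err2} for general $N$.

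The paper proceeds as follows. In \S\ref{sect-red} we reduce the SVIE to a diffusion. We prove \eqref{err1} in \S\ref{sect-one}, and the main estimate \eqref{err2} in \S\ref{sect-multi}, which does not use \S\ref{sect-one}. In \S\ref{sect-compare} we compare our statements with those of \cite{FZ}, where a few details need correction. The Appendix contains one Gronwall estimate. No result of \cite{FZ} is used.

\section{Reduction to a diffusion}\label{sect-red}

Let $B$ be the canonical process on $C([0,T];\R^d)$, with filtration $(\cF_t)$, and let $\E$ be the expectation under the Wiener measure $\PP$. Along a Lipschitz path, \eqref{svie} is a deterministic integral equation. Under $\PP$ it is understood, as in \cite[Remark 2.1]{FZ}, in the It\^o form
\begin{equation}\label{ito}
X_t=x+\sum_{j=0}^d\int_0^tK(t,r)\tilde V_j(r,X_r)\,dB^j_r,
\end{equation}
where $\tilde V_0(r,\cdot):=V_0+\frac12\sum_{j\ge1}(\pa_xV_j)K(r,r)V_j$ and $\tilde V_j:=V_j$ for $j\ge1$. We use two hypotheses, with integers $p\ge0$, $N\ge1$ and a constant $\lambda$.

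\medskip
\noindent{\bf (K-$p$)} $K\in C^p([0,T]^2;\R^{d_1\times d_1})$, and $|\pa_s^a\pa_r^bK(s,r)|\le\lambda e^{\lambda(s-r)}$ for $r\le s$ and $a+b\le p$.

\medskip
\noindent{\bf (V-$N$)} $V_j$ and $G$ are of class $C^{N+2}$. The $V_j$, and the derivatives of $V_j$ and $G$ of orders $1,\dots,N+2$, are bounded by $\lambda$.

\medskip
\noindent Both forms of the equation are then well posed, by Picard iteration. The letter $c$ denotes constants depending only on $N,d,d_1,\lambda$, and on $q$ in estimates of $L^q$ norms. The letter $C$ denotes quantities of the form $ce^{cT}$. In particular $C$ absorbs positive powers of $T$.

\begin{rem}\label{rem-hyp}
In \cite{FZ} the kernel is diagonal. Under their hypothesis (H0-$p$), each entry either equals $1$ or vanishes on $\{s=r\}$ together with its derivatives up to order $p$. Extending it to $\{s<r\}$ by $1$ or $0$, respectively, gives (K-$p$). The factor $e^{\lambda(s-r)}$ lets one $\lambda$ serve for all $T$ when the entry is $(s-r)^{H-\frac12}$. Hypothesis (V-$N$) follows from their (H(N+2)), whereas \cite[Theorem 4.7]{FZ} assumes (H(N+4)).
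\end{rem}

\subsection{The iterated integrals}

Fix $M\ge1$ and put $\delta:=T/M$, $T_m:=m\delta$. For a word $w=(j_1,\dots,j_n)$ in the letters $0,\dots,d$, let $\nu(w)$ be the number of nonzero letters, and let $\|w\|:=2n-\nu(w)$ be its weight, so that the letter $0$ counts twice. With $\TT^m_n:=\{\vec t:T_m\le t_n\le\dots\le t_1\le T_{m+1}\}$, write
\[
J^m_w(\varphi):=\int_{\TT^m_n}\varphi(\vec t\,)\circ dB^{j_n}_{t_n}\cdots\circ dB^{j_1}_{t_1},\qquad J^m_\emptyset(\varphi):=\varphi .
\]
Let $\cR_k$ be the finite set of words with $\|(j_1,\dots,j_{n-1})\|\le k<\|w\|$. Such a word has weight $k+1$, or has weight $k+2$ and ends in $0$.

Under $\PP$ we need only the means of these integrals, for continuous deterministic $\varphi$. If $j_1\ne0$, the outermost integral is an It\^o integral plus, when $j_1=j_2$, one half of the $dt_1$ integral over the diagonal $t_2=t_1$. Induction gives the familiar pairing rule, which for $\varphi=1$ is Fawcett's formula (see \cite{LV}):

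\medskip
\noindent{\bf (P)} {\it $\E[J^m_w(\varphi)]=0$ unless $w$ is a concatenation of blocks $(0)$ and $(j,j)$, $j\ge1$. If there are $k$ blocks, of which $k'$ are pairs, it is $2^{-k'}$ times the integral of $\varphi$ over $\TT^m_k$, with the two times of each pair identified.}

\medskip
Throughout, $Q$ is a probability measure carried by finitely many Lipschitz paths which satisfy $|\dot B^j|\le\gamma/\sqrt\delta$ for $j\ge1$, where $\gamma\ge1$. In the notation of \cite{FZ} one may take $\gamma=1+C_Q$. Since $\TT^m_n$ has volume at most $\delta^n$, for random $\varphi$ we have
\begin{equation}\label{size}
\E^Q|J^m_w(\varphi)|\le\gamma^{\nu(w)}\,\delta^{\frac{\|w\|}2}\sup_{\vec t}\E^Q|\varphi(\vec t\,)|.
\end{equation}

\subsection{Polynomial kernels}

\begin{lem}\label{lem-cont}
Fix $Q$. Among data satisfying {\rm(K-$0$)} and {\rm(V-$N$)} with a common $\lambda$, both $\E[G(X_T)]$ and $\E^Q[G(X_T)]$ are continuous in $(K,V_j,\pa_xV_j,G)$ for uniform convergence.
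\end{lem}

\begin{proof}
Let $X'$ correspond to data at distance at most $\varepsilon$. The coefficients of \eqref{svie} and \eqref{ito} are bounded and Lipschitz. So under either measure the mean $e(t)$ of $|X_t-X'_t|^2$ satisfies $e(t)\le C'\varepsilon^2+C'\int_0^te(r)\,dr$, where $C'$ may depend on $Q$ but not on $\varepsilon$. Gronwall's inequality and the Lipschitz continuity of $G$ give the claim.
\end{proof}

By the Weierstrass theorem, $K$ is a limit of polynomials in $C^p([0,T]^2)$, and these eventually satisfy (K-$p$) with $\lambda+1$. Mollifying $V_j$ and $G$ preserves (V-$N$). Thus, to bound the error for a given $Q$ with a constant of the form $C$, we may assume:

\medskip
\noindent{\bf (S)} $K$ is a polynomial, and $V_j$, $G$ are smooth with bounded derivatives of every positive order.

\medskip
Let $K$ be a polynomial, and let $\XX$ be the finite dimensional space of $\R^{d_1}$-valued polynomials $\theta=\theta(s)$ of degree at most that of $K$. Consider in $\XX$ the equation
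\begin{equation}\label{sde}
d\Theta_t=\sum_{j=0}^dF_j(t,\Theta_t)\circ dB^j_t,\quad\Theta_0\equiv x,\qquad\text{where}\quad F_j(t,\theta):=K(\cdot,t)V_j(\theta(t)).
\end{equation}
Its It\^o coefficients are $K(\cdot,t)\tilde V_j(t,\theta(t))$. Evaluating its integral form at $s=t$, we obtain by uniqueness that
\[
X_t=\Theta_t(t)\qquad\text{under both $\PP$ and $Q$.}
\]
We write $D$ for the derivative in $\theta$, and $D_{j,t}\,g(\theta):=Dg(\theta)[F_j(t,\theta)]$.

\subsection{The Kolmogorov equation}

Assume (S). Let $\Theta^{t,\theta}$ solve \eqref{sde} under $\PP$, starting from $\theta$ at time $t$. Define the value function, and the vector fields of the process $Z_t:=(t,\Theta_t)$, by
\[
u(t,\theta):=\E\big[G\big(\Theta^{t,\theta}_T(T)\big)\big],\qquad L_0:=\pa_t+D_{0,t},\qquad L_j:=D_{j,t},\quad j\ge1.
\]
We use the following textbook facts on finite dimensional diffusions whose coefficients and terminal function are smooth with bounded derivatives; see Friedman \cite[Chapter 5]{Friedman} and Kunita \cite[Chapter 4]{Kunita}. The solution is smooth in its initial point. Its derivatives have bounded moments of all orders and solve the formally differentiated equations. The function $u$ may be differentiated in $\theta$ under the expectation, and is a smooth solution of
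\begin{equation}\label{kolm}
\cA u=0,\qquad\text{where}\quad\cA:=L_0+\frac12\sum_{j=1}^dL_j^2 .
\end{equation}
These facts are used only qualitatively. The bound we need is the following counterpart of \cite[Proposition 2.4]{FZ}, which we prove in the Appendix by the usual Gronwall argument.

\begin{prop}\label{prop-u}
Under {\rm(K-$0$)}, {\rm(V-$N$)} and {\rm(S)}, for $1\le n\le N+1$ and $\eta_1,\dots,\eta_n\in\XX$,
\[
\big|D^nu(t,\theta)[\eta_1,\dots,\eta_n]\big|\le C\prod_{l=1}^n\ \sup_{t\le s\le T}|\eta_l(s)|.
\]
\end{prop}

\section{The error estimate: the one period case}\label{sect-one}

In this section $M=1$ and $K={\rm diag}(K_i)$, and we drop the superscript $m=0$. Put $f(\theta):=G(\theta(T))$ and
\[
\Phi_w(\vec t,\theta):=D_{j_n,t_n}\cdots D_{j_1,t_1}f(\theta),\qquad I_N:=\sum_{\|w\|\le N}J_w\big(\Phi_w(\cdot,x)\big).
\]
The $l$-th operator falls either on $G$ or on one of the $l-1$ factors $V$ already created. Recording this choice by $\kappa_l\in\{0,\dots,l-1\}$, and setting $t_0:=T$ and $\pa^{(a)}:=\prod_{l:\kappa_l=a}\pa_{x_{i_l}}$, we get
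\[
\Phi_w(\vec t,\theta)=\sum_{\vec i,\vec\kappa}\pa^{(0)}G(\theta(T))\prod_{l=1}^nK_{i_l}(t_{\kappa_l},t_l)\,\pa^{(l)}V^{i_l}_{j_l}(\theta(t_l)).
\]
This formula makes sense for all continuous $K$ and $\theta$. It shows that $I_N$ is the random variable in \cite[\S3.1]{FZ}, whose mean their one period formulas match by definition. It also shows that
\[
A_k:=\sup\big\{|\Phi_w(\vec t,\theta)|:\ \|w\|=k,\ \vec t\in\TT_n,\ \theta\in C([0,T];\R^{d_1})\big\},\qquad 1\le k\le N+2,
\]
is at most $C$ and is continuous in $K$. So the next result gives \eqref{err1}.

\begin{thm}\label{thm-one}
Let {\rm(K-$0$)} and {\rm(V-$N$)} hold. If $\E^Q[I_N]=\E[I_N]$, then
\begin{equation}\label{one}
\big|\E^Q[G(X_T)]-\E[G(X_T)]\big|\le c\Big[A_{N+1}\gamma^{N+1}T^{\frac{N+1}2}+A_{N+2}\gamma^{N}T^{\frac{N+2}2}\Big],
\end{equation}
where $c$ depends only on $N$ and $d$.
\end{thm}

\begin{proof}
It suffices to bound the mean of $G(X_T)-I_N$ by the right side of \eqref{one} under each measure separately, without the matching assumption. These means are continuous in $K$ by Lemma \ref{lem-cont} and (P), so let $K$ be a polynomial.

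Under $Q$, iterate the chain rule $g(\Theta_t)=g(x)+\sum_j\int_0^tD_{j,r}\,g(\Theta_r)\,dB^j_r$. This gives
\[
G(X_T)-I_N=\sum_{w\in\cR_N}J_w\big(\Phi_w(\vec t,\Theta_{t_n})\big),
\]
and \eqref{size} applies. Under $\PP$, put $\cA_r:=D_{0,r}+\frac12\sum_{j\ge1}D_{j,r}^2$ and $k:=\lfloor N/2\rfloor$, and iterate Dynkin's formula $\E[g(\Theta_t)]=g(x)+\int_0^t\E[\cA_rg(\Theta_r)]\,dr$. This gives
\[
\E[G(X_T)]=\sum_{n=0}^k\int_{\TT_n}\cA_{t_n}\cdots\cA_{t_1}f(x)\,d\vec t+\int_{\TT_{k+1}}\E\big[\cA_{t_{k+1}}\cdots\cA_{t_1}f(\Theta_{t_{k+1}})\big]\,d\vec t .
\]
By (P) the sum is $\E[I_N]$. The last term is at most $cA_{2k+2}T^{k+1}$ in absolute value, and $2k+2$ is $N+1$ or $N+2$.
\end{proof}

\section{The error estimate: the multiple period case}\label{sect-multi}

From now on $N=2p+1$, and $T$ and $M$ are arbitrary.

\begin{defn}\label{def-cub}
We call $Q$ a symmetric cubature measure of degree $N$ if, under $Q$, the increments $(B_t-B_{T_m})_{T_m\le t\le T_{m+1}}$ of $B=(B^1,\dots,B^d)$, $0\le m<M$, are independent, each has the same law as its negative, and
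\begin{equation}\label{cub}
\E^Q[J^m_w(1)]=\E[J^m_w(1)]\qquad\text{for all $\|w\|\le N$ and $0\le m<M$}.
\end{equation}
\end{defn}

Condition \eqref{cub} is that of Lyons-Victoir \cite{LV}. It does not involve $K$, $V_j$ or $G$, so it is unaffected by the reduction to (S).

\subsection{Two estimates}

In this subsection (K-$p$), (V-$N$) and (S) hold. For a word $w=(j_1,\dots,j_n)$, put $L_w:=L_{j_n}\cdots L_{j_1}$, and let $k(w)$ be the number of zeros among $j_2,\dots,j_n$. Since the first letter is not counted, $2k(w)\le\|w\|-1$. Hence
\begin{equation}\label{count}
k(w)\le p\quad\text{and}\quad\nu(w)+2k(w)\le\|w\|,\qquad\text{for }1\le\|w\|\le N+1.
\end{equation}
The first estimate says that $L_wu$ contains at most $k(w)$ time derivatives. Denote
\[
\rho(t,\theta):=1+\sum_{a=1}^p|\theta^{(a)}(t)|.
\]

\begin{lem}\label{lem-count}
If $1\le\|w\|\le N+1$, then $|L_wu(t,\theta)|\le C\rho(t,\theta)^{k(w)}$. If $1\le\|w\|\le N$, the same bound holds for $D_{j,r}L_wu(t,\theta)$, for all $j$ and all $r\le t$.
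\end{lem}

\begin{proof}
Consider products of factors of the four kinds
\[
D^hu(t,\theta)[\eta_1,\dots,\eta_h],\qquad\pa_x^\alpha V^i_j(\theta(t)),\qquad(\pa_s^a\pa_r^bK_{ii'})(t,t),\qquad\theta_i^{(a)}(t)\ \ (a\ge1),
\]
where $h\ge1$ and each $\eta_l$ is a column of some $\pa_r^{b_l}K(\cdot,t)$. Say that a product has type $(n,k)$ if every $h$ and $|\alpha|$ in it is at most $n$, and the orders $a,b,b_l$ of all its time derivatives add up to at most $k$. We use the same term for linear combinations of such products. In what follows, the coefficients and the numbers of terms and factors depend only on $N,d,d_1$.

Differentiate in $\theta$ along a column of $\pa_r^bK(\cdot,t)$. A factor of the first kind gains an argument. One of the second kind gains a derivative and a factor $\pa_r^bK(t,t)$. One of the third kind is constant, and one of the fourth kind becomes an entry of $\pa_s^a\pa_r^bK(t,t)$. So
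\begin{equation}\label{rule}
\text{this differentiation takes type $(n,k)$ to type $(n+1,k+b)$.}
\end{equation}
Since $F_j(t,\theta)$ is a combination of the columns of $K(\cdot,t)$ with coefficients $V^i_j(\theta(t))$, each $D_{j,t}$ takes $(n,k)$ to $(n+1,k)$. Now $D_{j,t}u$ has type $(1,0)$, so by \eqref{kolm} both $L_0u$ and $\pa_tu$ have type $(2,0)$.

Next, $\pa_t$ takes $(n,k)$ to $(n+2,k+1)$, and hence so does $L_0$. Indeed, when $\pa_t$ falls on $K$ or on $\theta$, it adds one time derivative and at most one derivative of $V$. When it falls on $u$, it produces $D^h(\pa_tu)[\eta_1,\dots,\eta_h]$, which has type $(h+2,\sum_lb_l)$ by \eqref{rule}. By induction on the length of $w$, the function $L_wu$ has type $(\|w\|,k(w))$.

Let $\|w\|\le N+1$, so that $k(w)\le p$. Factors of the first three kinds are bounded by $C$, by Proposition \ref{prop-u}, (V-$N$) and (K-$p$). Each product has at most $k(w)$ factors of the fourth kind, and each of these is bounded by $\rho$. This proves the first claim. For the second, note that $F_j(r,\theta)$ and its first $p$ derivatives in $s$ are bounded by $C$ on $[t,T]$ when $r\le t$. So, for $\|w\|\le N$, the derivative of any one factor in this direction is bounded by $C$.
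\end{proof}

The second estimate controls $\rho$ along the cubature paths.

\begin{lem}\label{lem-moment}
Let $Q$ be as in Definition \ref{def-cub}. Then $\|\rho(s,\Theta_t)\|_{L^q(Q)}\le C\gamma^2$ for $0\le t\le s\le T$ and $1\le q<\infty$.
\end{lem}

\begin{proof}
We may take $q\ge2$. For $1\le a\le p$, by \eqref{sde},
\[
\Theta_t^{(a)}(s)=\sum_{j=0}^d\int_0^t\pa_s^aK(s,r)V_j(\Theta_r(r))\,dB^j_r .
\]
The term $j=0$ is bounded by $C$. In the other terms, replace $\Theta_r(r)$ by $\Theta_{T_m}(r)$ for $r\in[T_m,T_{m+1})$. By \eqref{sde} the two differ by at most $C\gamma\sqrt\delta$, so the total change is at most $C\gamma\sqrt\delta\cdot T\gamma/\sqrt\delta\le C\gamma^2$. On the $m$-th period the new integrand is $\cF_{T_m}$-measurable. By independence and symmetry, the contributions of the periods are then martingale differences, each bounded by $C\gamma\sqrt\delta$. By Burkholder's inequality their sum has $L^q$ norm at most $C\gamma\sqrt{M\delta}\le C\gamma$.
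\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm-main}
Let $N=2p+1$, let {\rm(K-$p$)} and {\rm(V-$N$)} hold, and let $Q$ be a symmetric cubature measure of degree $N$. Then
\begin{equation}\label{main}
\big|\E^Q[G(X_T)]-\E[G(X_T)]\big|\le ce^{cT}\gamma^{N+1}M\delta^{\frac{N+1}2}=ce^{cT}\gamma^{N+1}\frac{T^{\frac{N+1}2}}{M^{\frac{N-1}2}},
\end{equation}
where $c$ depends only on $N,d,d_1$ and $\lambda$.
\end{thm}

\begin{proof}
We may assume (S). Since $u(Z_0)=\E[G(X_T)]$ and $u(Z_T)=G(X_T)$, it is enough to show that, for each $m$,
\begin{equation}\label{step}
\big|\E^Q[u(Z_{T_{m+1}})-u(Z_{T_m})]\big|\le C\gamma^{N+1}\delta^{\frac{N+1}2}.
\end{equation}
Along each path of $Q$ we have the chain rule $g(Z_t)=g(Z_{T_m})+\sum_j\int_{T_m}^tL_jg(Z_r)\,dB^j_r$. Apply it to $u$, and then to each new integrand $L_wu$ as long as $\|w\|\le2p$:
\begin{equation}\label{expand}
u(Z_{T_{m+1}})=\sum_{\|w\|\le2p}L_wu(Z_{T_m})\,J^m_w(1)+\sum_{w\in\cR_{2p}}J^m_w\big(L_wu(t_n,\Theta_{t_n})\big).
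\end{equation}
By independence, \eqref{cub}, (P) and \eqref{kolm}, the conditional mean of the first sum given $\cF_{T_m}$ is
\[
\sum_{k=0}^p\frac{\delta^k}{k!}\,\cA^ku(Z_{T_m})=u(Z_{T_m}).
\]
It remains to bound the mean of each term of the second sum, where $\|w\|$ is $N+1$ or $N$.

If $\|w\|=N+1$, Lemmas \ref{lem-count} and \ref{lem-moment} give $\E^Q|L_wu(t,\Theta_t)|\le C\gamma^{2k(w)}$. By \eqref{size} and \eqref{count}, the term contributes at most $C\gamma^{N+1}\delta^{\frac{N+1}2}$.

If $\|w\|=N$, then $\nu(w)$ is odd. So $J^m_w\big(L_wu(t_n,\Theta_{T_m})\big)$ changes sign with the $m$-th increment of $B$ and has mean zero. After subtracting it, we are left with the integrand
\[
L_wu(t,\Theta_t)-L_wu(t,\Theta_{T_m})=\sum_{j=0}^d\int_{T_m}^tD_{j,r}L_wu(t,\Theta_r)\,dB^j_r,\qquad t=t_n.
\]
By the same two lemmas, its $L^1(Q)$ norm is at most $C\gamma^{2k(w)+1}\sqrt\delta$. By \eqref{size} and \eqref{count}, this term also contributes at most $C\gamma^{N+1}\delta^{\frac{N+1}2}$. This proves \eqref{step}.
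\end{proof}

\section{Some concluding remarks}\label{sect-compare}

When the formulas on the $M$ periods are rescaled copies of one formula on $[0,1]$, as in \cite{FZ}, the number $\gamma=1+C_Q$ does not depend on $T$ or $M$. By Remark \ref{rem-hyp}, Theorem \ref{thm-main} then gives \eqref{err2} with the same rate, the same regularity of $K$ and the same dependence on $T$ as \cite[Theorem 4.7]{FZ}. We record where our formulations differ from the printed ones.

\begin{rem}
(i) Besides ordinary cubature conditions, \cite[Definition 4.3]{FZ} requires matching integrals with polynomial weights in time. Our proof does not use them.

(ii) The measures of \cite{FZ} are meant to satisfy \eqref{cub}, see \cite[Remark 4.4 (i)]{FZ}. Their definition lists only the words in which each nonzero letter occurs an even number of times, and leaves the other words to symmetry. This suffices if $d=1$, or if $Q$ is invariant under the sign change of each coordinate separately. In general \eqref{cub} has to be imposed. For example, when $d=2$ the two paths $\pm(t-T_m,t-T_m)/\sqrt\delta$ satisfy the listed conditions for $N=3$, but they approximate two identical Brownian motions.

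(iii) The first display of \cite[Theorem 4.7]{FZ} is a bound with leading term $C(1+C_Q^{N-1})M\delta^{\frac{N+1}2}$ and further nonnegative terms. For a fixed formula it follows from \eqref{main} by enlarging the constant. For a constant independent of $Q$, the power $N-1$ has to be raised to our $N+1$, as Example \ref{eg-power} shows for $N=3$. We made the corresponding change in \eqref{one}. There we also take the supremum defining $A_k$ over all paths, as in the remainder estimate of \cite[\S2.3]{FZ}, rather than over constant paths, as in \cite[\S3.1]{FZ}.
\end{rem}

\begin{eg}\label{eg-power}
Let $N=3$, $M=1$, $T\le1$, $K=I$, and
\[
X_t=\Big(B^1_t,\ \int_0^t\sin(B^1_r)\circ dB^2_r\Big),\qquad G(x)=\cos x_2 .
\]
Let $\omega$ be the piecewise linear path which visits $(0,0)$, $(1,0)$, $(1,1)$, $(0,1)$, $(0,0)$, $(\sqrt T,\sqrt T)$ at equally spaced times. The uniform measure $Q$ on the four paths $(\pm\omega^1,\pm\omega^2)$ is a symmetric cubature measure of degree $3$, with $C_Q=5/\sqrt T$. As $T\to0$, we have $\E[G(X_T)]\to1$ and $\E^Q[G(X_T)]\to\cos(\sin1)<1$. On the other hand $(1+C_Q^\beta)T^2\to0$ for every $\beta<4$.
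\end{eg}

\section{Appendix}

\begin{proof}[\bf Proof of Proposition \ref{prop-u}]
By multilinearity we may assume $|\eta_l|\le1$ on $[t,T]$. The process $Y_s:=\Theta^{t,\theta}_s(s)$ satisfies
\[
Y_s=\theta(s)+\sum_{j=0}^d\int_t^sK(s,r)\tilde V_j(r,Y_r)\,dB^j_r,\qquad t\le s\le T.
\]
Since $|K(r,r)|\le\lambda$, the space derivatives of $\tilde V_j$ up to order $N+1$ are bounded by $c$. For nonempty $I\subset\{1,\dots,n\}$, let $Y^I$ be the derivative of $Y$ in $\theta$ along the directions $\eta_l$, $l\in I$. Then
\[
Y^I_s=\eta^I(s)+\sum_{j=0}^d\int_t^sK(s,r)\big[\pa_x\tilde V_j(r,Y_r)Y^I_r+P^I_{j,r}\big]\,dB^j_r .
\]
Here $\eta^I=\eta_l$ and $P^I_j=0$ if $I=\{l\}$. Otherwise $\eta^I=0$, and $P^I_j$ is a polynomial of degree at most $|I|$ in the $Y^{I'}$, $\emptyset\ne I'\subsetneq I$, with coefficients bounded by $c$.

We show by induction on $|I|$ that $y(s):=\|Y^I_s\|_{L^q(\PP)}\le C$ for every $q\ge2$. By the induction hypothesis and H\"older's inequality, $\|P^I_{j,r}\|_{L^q}\le C$. Fix $s$. Apply the Burkholder-Davis-Gundy and Minkowski inequalities to the terms $j\ge1$, and the Minkowski and Cauchy-Schwarz inequalities, the latter with the weight $e^{-(s-r)}$, to the term $j=0$. We get
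\[
y(s)^2\le C+c\int_t^se^{(2\lambda+1)(s-r)}\,y(r)^2\,dr,
\]
with $c$ independent of $T$. Gronwall's inequality for $e^{-(2\lambda+1)s}y(s)^2$ now gives $y\le C$.

Finally, $u(t,\theta)=\E[G(Y_T)]$. So $D^nu(t,\theta)[\eta_1,\dots,\eta_n]$ is the mean of a polynomial of degree at most $n$ in the $Y^I_T$, with coefficients bounded by $c$. By H\"older's inequality it is bounded by $C$.
\end{proof}

\end{document}
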